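\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem{con}[thm]{Conjecture}

\begin{document}

\title{Cycle double covers, non-separating cycles\\ and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When does a prescribed cycle $C$ of a $2$-edge connected graph $G$ belong to a double cover by five or six cycles? Hoffmann-Ostenhof, Zhang and Zhang treated the case where $G$ decomposes into a tree and a cycle $C$ with at most three components. Six cycles then suffice, and five suffice unless $C$ has three components and $G$ is contractible to the Petersen graph. We give a short self-contained proof of their theorem. It uses a weaker hypothesis which is preserved by contraction, so that the Petersen graph becomes a base case of an induction.
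\end{abstract}

\section{Introduction and definitions}

Graphs are finite and may have loops and parallel edges. A loop counts twice in every degree or sum at its vertex, and a graph with one vertex is regarded as $2$-edge connected. A \textit{cycle} is a subgraph with all degrees even, which we identify with its edge set. A connected $2$-regular subgraph is a \textit{circuit}. A \textit{cycle double cover (CDC)} is a list of cycles covering each edge exactly twice. It is a \textit{$k$-CDC} if it has $k$ members, some of which may be empty. A \textit{decomposition} of $G$ is a collection of subgraphs whose edge sets partition $E(G)$. A cycle $C$ is \textit{non-separating} if deleting its edges leaves a connected graph.

For $X\subseteq E(G)$, the graph $G/X$ arises by contracting the edges of $X$. All other edges are kept, so its edge set is $E(G)-X$. We say that $G$ is \textit{contractible} to each graph $G/X$. We write $P_{10}$ for the Petersen graph.

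The proof of the Cycle Double Cover Conjecture announced by OpenAI in 2026 gives every bridgeless graph an $8$-CDC, see \cite{Oum}, but it does not prescribe a member of the cover. Ulyanov \cite{U} showed that a dominating circuit of a cubic graph can be prescribed in a $5$-CDC. For cycles with several components, Hoffmann-Ostenhof proposed the following.

\begin{con}[\cite{Open,HZZ}]\label{con:1}
In a $2$-edge connected cubic graph, each non-separating cycle is a member of some CDC.
\end{con}

The main theorem of Hoffmann-Ostenhof, Zhang and Zhang \cite[Theorem 3.6]{HZZ} gives such a cover, with five or six members, for every $2$-edge connected graph which decomposes into a tree and a cycle $C$ with at most three components. We reprove it in full as Theorem \ref{t:tree}.

The original proof starts by removing vertices of degree two and splitting vertices outside the tree. It then follows sequences of contractions of short circuits in $G/C$ and finds their terminal graphs by a case analysis. If the terminal graph is $P_{10}$, the sequence is used again to construct covers of the contracted pieces. We keep the plan of \cite{HZZ}, which is to look for a $4$-flow in $G/C$ and to use $3$-edge cuts when there is none. Three changes shorten its execution.

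\begin{enumerate}
\item We use a hypothesis which survives the contraction of \emph{arbitrary} edges (Definition \ref{d:adm}). Both sides of a $3$-edge cut are then covered by induction. Contraction sequences and the notion of girth-degeneracy from \cite{HZZ} are not needed.
\item A minimal contraction without a nowhere-zero $4$-flow has minimum degree at least three and girth at least five. To recognize it as $P_{10}$ we only have to bound its order by ten. One count does this, with no distinction between one, two and three components.
\item We read off the $5$-CDC from Euler tours of the components of $C$. This replaces the preliminary changes to $G$ and the theorem of Goddyn and Zhang on $4$-CDCs \cite[Lemma 2.1]{HZZ}.
\end{enumerate}

Sections \ref{s:lemmas} and \ref{s:main} contain the whole proof. This includes a proof of Catlin's lemma, which is quoted in \cite{HZZ}. Section \ref{s:cubic} gives two consequences for cubic graphs, and Section \ref{s:open} discusses the limits of the argument. Undefined terms follow \cite{BM}, and background on double covers can be found in \cite{Z}.

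\section{Preliminary lemmas}\label{s:lemmas}

Let $\tau(H)$ be the least number of vertices whose deletion from $H$ leaves a forest. We have $\tau(P_{10})\geq 3$, since deleting two vertices from $P_{10}$ leaves eight vertices and at least nine edges.

\begin{definition}\label{d:adm}
A pair $(G,C)$ is \emph{admissible} if $G$ is a $2$-edge connected graph with a decomposition into a connected graph $T$ and the cycle $C$, and $\tau(G/C)\leq 3$.
\end{definition}

The graph $T$ need not be spanning or acyclic, and $C$ may have any number of components.

\begin{lemma}\label{l:closed}
Contraction preserves $2$-edge connectivity and does not increase $\tau$. If $(G,C)$ is admissible, then so is $(G/X,\,C-X)$ for every $X\subseteq E(G)$.
\end{lemma}

\begin{proof}
If $G-U$ is a forest, then deleting the image of $U$ from $G/X$ leaves a minor of this forest. Thus $\tau$ does not increase. Every edge cut of $G/X$ is an edge cut of $G$. Hence $2$-edge connectivity is preserved, and $C-X$ is a cycle of $G/X$ because it meets every edge cut evenly. Finally, the image of $T$ is connected, and $(G/X)/(C-X)$ is a contraction of $G/C$.
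\end{proof}

Put $K=\mathbb Z_2\times\mathbb Z_2$. By a \textit{$4$-flow}, or simply a \textit{flow}, we mean a map $f:E(G)\to K$ whose values sum to zero at each vertex. It is \textit{nowhere-zero} if it omits the value $0$. Adding a constant to a flow on all edges of a cycle gives another flow.

\begin{lemma}\label{l:extend}
Let $C$ be a cycle of $G$. Every flow $f$ of $G/C$ extends to a flow of $G$ with the following property: if all edges at a vertex belong to $C$, then each value occurs an even number of times at that vertex.
\end{lemma}

\begin{proof}
Let $s(v)$ be the sum of $f$ over the edges at $v$ outside $C$. In each component of $C$, walk along an Euler tour carrying an element of $K$, initially $0$. Add $s(v)$ to it just before leaving a vertex $v$ for the first time, and give each edge the value carried along it. Since $f$ is a flow of $G/C$, the values $s(v)$ sum to zero over the component, so the tour closes with the value $0$. The tour now pairs the edges of $C$ at $v$ so that one pair has sum $s(v)$ and every other pair has equal values. Both assertions follow.
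\end{proof}

The next lemma is proved by a standard Kempe change.

\begin{lemma}[Catlin \cite{Catlin}]\label{l:catlin}
Let $Z$ be a circuit of $H$ with at most four edges. If $H/Z$ has a nowhere-zero flow, then $H$ has one.
\end{lemma}

\begin{proof}
By Lemma \ref{l:extend}, $H$ has a flow $f$ with no zero outside $Z$. It suffices to find such a flow which omits some value $a$ on $Z$, for then we can add $a$ on $Z$.

So suppose that $Z$ has four edges with four different values. These sum to zero, so both pairs of opposite edges have the same sum $c\neq 0$. Reducing $f$ modulo $\{0,c\}$ shows that the edges with values outside $\{0,c\}$ form a cycle $D$, and $D$ meets $Z$ in one pair of opposite edges. The vertices of odd degree in the edge set $D-Z$ are therefore the four vertices of $Z$, and $D-Z$ contains a path $P$ between two of them. Let $Q$ be a path in $Z$ with the same ends, and add $c$ on the cycle $P\cup Q$. No zero appears on $P$. Since $Q$ consists of one, two or three consecutive edges of $Z$, it contains exactly one edge of some opposite pair. These two edges now have equal values, so some value is omitted on $Z$.
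\end{proof}

The two pigeonhole observations in the next proof come from \cite[Proposition 3.3]{HZZ}. Its second paragraph is the classical Moore graph argument, see \cite{HS}.

\begin{lemma}\label{l:petersen}
If $H$ has minimum degree at least $3$, girth at least $5$ and $\tau(H)\leq 3$, then $H\cong P_{10}$.
\end{lemma}

\begin{proof}
Suppose that $|V(H)|\geq 11$. Choose a set $U$ of three vertices such that $F=H-U$ is a forest. A vertex of degree at most one in $F$ has two neighbors in $U$, and no two vertices have two common neighbors. So $F$ has at most three such vertices, and it is a path, a path plus an isolated vertex, or a subdivision of $K_{1,3}$. Having at least eight vertices, $F$ contains a path $xyz$ whose vertices have degrees $1,2,2$ in $F$. At least four edges join this path to $U$. Two of them have the same end in $U$ and close a circuit of length at most four, a contradiction.

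Thus $|V(H)|\leq 10$. A vertex $v$, its neighbors and their further neighbors are all distinct, so $1+3d(v)\leq |V(H)|$. Hence $H$ is cubic with ten vertices. The six vertices at distance two from $v$ induce a $2$-regular graph. By the girth condition this is a $6$-circuit, and each neighbor of $v$ is joined to two opposite vertices of it. This describes $P_{10}$.
\end{proof}

\section{Main results}\label{s:main}

For spanning $T$, the first theorem is \cite[Theorem 3.1]{HZZ}, where the connectivity of $T$ is also used to correct parities. We describe a cover by labeling each edge with the names of the cycles through it, as in \cite{Oum}. Coloring an Euler tour by partial sums in $K$, and the parity observation on four colors used below, also occur in \cite{U}.

\begin{thm}\label{t:cover}
Let $G$ have a decomposition into a connected graph $T$ and a cycle $C$. If $G/C$ has a nowhere-zero flow, then $C$ is a member of a $5$-CDC of $G$.
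\end{thm}

\begin{proof}
Extend the flow to a flow $f$ of $G$ by Lemma \ref{l:extend}, and label the edges by
\[
L(e)=\{f(e)\}\quad\text{for } e\in C,\qquad L(e)=\{0,f(e)\}\quad\text{for } e\in E(T).
\]
The labels on $T$ have two elements. Let $B(v)$ be the set of elements of $K$ which occur an odd number of times in the labels at $v$. The size of $B(v)$ is even because $C$ is a cycle, and its sum is zero because $f$ is a flow. Two distinct elements of $K$ have nonzero sum, so $B(v)$ is $\emptyset$ or $K$.

The vertices with $B(v)=K$ lie in $T$ by Lemma \ref{l:extend}. Their number is even, since they are the vertices of odd degree in $\{e: 0\in L(e)\}$. Join them in pairs by paths of $T$. For each path in turn, replace every label on it by its complement in $K$. This preserves the sizes of the labels, complements $B$ at the two ends of the path, and changes $B$ nowhere else.

Afterwards every $B(v)$ is empty, so the four sets $\{e:a\in L(e)\}$ with $a\in K$ are cycles. They cover $C$ once and $T$ twice, and together with $C$ they form a $5$-CDC.
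\end{proof}

The following proposition takes the place of \cite[Proposition 3.3]{HZZ}.

\begin{prop}\label{p:flow}
A $2$-edge connected graph $H$ with $\tau(H)\leq 3$ has a nowhere-zero flow or is contractible to $P_{10}$.
\end{prop}

\begin{proof}
Suppose that $H$ has no nowhere-zero flow. Among its contractions without such a flow, choose $H'$ with the fewest edges. Then $H'\neq K_1$. By Lemma \ref{l:closed}, $H'$ is $2$-edge connected and $\tau(H')\leq 3$. By Lemma \ref{l:catlin}, its girth is at least five. If some vertex had just two edges $e$ and $e'$, a nowhere-zero flow of $H'/e$ would extend to $H'$ by giving $e$ the value of $e'$. So the minimum degree is at least three, and $H'\cong P_{10}$ by Lemma \ref{l:petersen}.
\end{proof}

\begin{thm}\label{t:adm}
If $(G,C)$ is admissible, then $C$ is a member of a $6$-CDC of $G$. If moreover $G/C$ is not contractible to $P_{10}$, then $C$ is a member of a $5$-CDC of $G$.
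\end{thm}

\begin{proof}
Proposition \ref{p:flow} and Theorem \ref{t:cover} give the second assertion. For the first, we use induction on $|E(G)|$. By the second assertion, we may assume that $G/X\cong P_{10}$ for some edge set $X\supseteq C$.

If $X=\emptyset$, then $G\cong P_{10}$ and $C$ is empty. Draw $P_{10}$ as the circuit $012345678$ with chords $15$, $48$, $72$ and a further vertex $w$ adjacent to $0$, $3$, $6$. The five circuits
\[
012345678,\qquad 127845,\qquad w0156,\qquad w3480,\qquad w6723
\]
together with $C$ form a $6$-CDC.

If $X\neq\emptyset$, let $W$ be the vertex set of a component of $(V(G),X)$ which has an edge. Then $W$ corresponds to a vertex of $P_{10}$. Hence exactly three edges leave $W$, none of them is in $C$, and both $G[W]$ and $G-W$ are connected graphs with at least one edge. Contracting $G[W]$ gives a graph $G_1$, and contracting $G-W$ gives a graph $G_2$. By Lemma \ref{l:closed} and induction, each $G_i$ has five cycles which cover its edges in $C$ once and its other edges twice.

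Each of these five cycles uses none or two of the three cut edges, and each cut edge is used twice. So every pair of cut edges is used by exactly one cycle, and the other two cycles avoid the cut. We can therefore match the five cycles of $G_1$ with those of $G_2$ so that matched cycles agree on the cut. The five unions are cycles of $G$, and together with $C$ they form a $6$-CDC.
\end{proof}

\begin{thm}[Hoffmann-Ostenhof, Zhang and Zhang \cite{HZZ}]\label{t:tree}
Suppose that a $2$-edge connected graph $G$ decomposes into a tree $T$ and a cycle $C$ having $k\leq 3$ components. Then $C$ is a member of a $6$-CDC of $G$. It is a member of a $5$-CDC of $G$ in each of the following cases:\\
(1) $k\leq 2$;\\
(2) $k=3$ and $G$ is not contractible to $P_{10}$.
\end{thm}

\begin{proof}
Deleting from $G/C$ the $k$ vertices which arise from the components of $C$ leaves a subgraph of $T$. So $\tau(G/C)\leq k$, and $(G,C)$ is admissible. If $G/C$ is contractible to $P_{10}$, then so is $G$, and $k\geq\tau(P_{10})\geq 3$ by Lemma \ref{l:closed}. This cannot happen in case (1) or (2), so Theorem \ref{t:adm} gives all the assertions.
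\end{proof}

\section{Corollaries for cubic graphs}\label{s:cubic}

Theorem \ref{t:adm} also yields Corollaries 4.7 and 4.8 of \cite{HZZ}. The first needs no auxiliary graph, and the second holds under a weaker hypothesis.

\begin{cor}
Suppose that a $2$-edge connected cubic graph $G$ decomposes into a spanning tree, $k_1$ circuits and $k_2$ single edges, where $k_1+k_2\leq 3$. Then the union $C$ of the circuits is a member of a $6$-CDC of $G$.
\end{cor}

\begin{proof}
The tree and the single edges form a connected graph. Deleting from $G/C$ the contracted circuits and one end of each single edge leaves a forest. Hence $(G,C)$ is admissible.
\end{proof}

\begin{cor}
Let $C$ be a nonempty non-separating cycle of a cyclically $4$-edge connected cubic graph $G$. If $\tau(G/C)\leq 3$, then $C$ is a member of a $5$-CDC of $G$.
\end{cor}

\begin{proof}
Otherwise $G/C$ is contractible to $P_{10}$ by Theorem \ref{t:adm}. Some vertex of $P_{10}$ then corresponds to a subgraph of $G$ containing a circuit of $C$. The three edges leaving this subgraph form a cut with a circuit on each side, a contradiction.
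\end{proof}

\section{Remarks and open problems}\label{s:open}

The condition for five cycles in Theorem \ref{t:adm} is also necessary. Given a $5$-CDC containing $C$, name the other four members by the elements of $K$, and give each edge the sum of the names of those which contain it. This is a flow with no zero outside $C$, so every contraction of $G/C$ has a nowhere-zero flow. But $P_{10}$ has none, since it is not $3$-edge colorable. In particular, six cycles are needed for the example in \cite{HZZ} which arises from $P_{10}$ by replacing three vertices with triangles.

The bound on $\tau$ enters the proof of Theorem \ref{t:adm} only through Proposition \ref{p:flow}. The same proof therefore works whenever $G/C$ lies in a contraction-closed class whose members all have a nowhere-zero flow or are contractible to $P_{10}$.

Our argument does not settle Conjecture \ref{con:1}, and Lemma \ref{l:petersen} already fails for $\tau=4$. Indeed, the incidence graph of the Fano plane is cubic of girth six, and deleting the four points outside a line leaves a tree. This suggests the following next case.

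\begin{problem}
Let $C$ be a non-separating cycle of a $2$-edge connected graph $G$ with $\tau(G/C)=4$. Must $C$ be a member of a $6$-CDC of $G$?
\end{problem}

\end{document}
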